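\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Frobenius monads without unitary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Heunen and Karvonen proved that a Frobenius monad on a monoidal dagger category is given by tensoring with a Frobenius monoid, provided that its strength is unitary. We remove the unitarity hypothesis in every C*-tensor category, assuming neither semisimplicity nor finite dimension. Invertibility of the strength is necessary and sufficient, and it is automatic in rigid categories and for Hilbert spaces. For an arbitrary strength, the value of the monad at the tensor unit is isomorphic to a Frobenius monoid precisely when it has a dual. We also determine the limits of the resulting hypothesis-free equivalence: it holds in a closed C*-tensor category if and only if that category is rigid, and it holds for orthogonal representations of all finite groups over an ordered field if and only if that field is real closed.
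\end{abstract}
\maketitle

\section{Introduction}

A \emph{monad} $(T,\mu,\eta)$ describes a computational effect, and a \emph{strength} $X\otimes T(Y)\to T(X\otimes Y)$ lets that effect take place in a context $X$~\cite{moggi}. The simplest strong monads are the writer monads $-\otimes B$ of monoids $B$. They have the advantage of being \emph{internal}: a single object determines their behaviour at all types.

In reversible and quantum computing, every morphism $f$ has a reverse $f^\dag$. Heunen and Karvonen~\cite{hk15} identified the effects suited to this setting as the monads that preserve the dagger and obey the \emph{Frobenius law}
\begin{equation}\label{eq:frobmonad}
  \mu_{T(X)}\circ T(\mu_X^\dag)=\mu_X^\dag\circ\mu_X=T(\mu_X)\circ\mu^\dag_{T(X)}.
\end{equation}
Their internal characterization~\cite[Theorem~4.9]{hk15} says that $B\mapsto -\otimes B$ is an equivalence from Frobenius monoids to Frobenius monads with a \emph{unitary} strength, where morphisms are those of monoids and of strong monads.

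Unitarity is more than the conclusion requires. A strong monad isomorphic to $-\otimes B$ has an \emph{invertible} strength, but not necessarily a unitary one. Without unitarity, however, $\mu^\dag$ and $\eta^\dag$ need not commute with the strength, and the monoid $T(I)$ can fail the Frobenius law. We show that in the categories of quantum theory this failure can always be repaired.

\begin{theorem*}
In any C*-tensor category, $B\mapsto-\otimes B$ is an equivalence from Frobenius monoids to Frobenius monads with an invertible strength. If every object has a dual, it is an equivalence from Frobenius monoids to Frobenius monads with an arbitrary strength.
\end{theorem*}

One would like the same statement for all monoidal dagger categories, or at least for compact ones. That turns out to be false. After the preliminaries of Section~\ref{sec:categories}, we prove the theorem and locate its boundary as follows.
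\begin{itemize}
  \item Section~\ref{sec:monoids} gives a criterion for a monoid to be isomorphic to a Frobenius monoid. The isomorphism is built from a limit of convolution powers, normalized by an eigenvalue that is an operator rather than a number.
  \item Section~\ref{sec:monads} applies the criterion to monads. It proves the equivalence, and shows that for any strength whatsoever, $T(I)$ is isomorphic to a Frobenius monoid exactly when it has a dual.
  \item Section~\ref{sec:duals} studies when no hypothesis on the strength is needed. This covers some important categories that are not rigid, such as all Hilbert spaces, or all unitary representations of a compact group. Among closed C*-tensor categories it covers exactly the rigid ones.
  \item Section~\ref{sec:scalars} shows that the restriction on scalars is essential. Over every ordered field that is not real closed, the theorem fails in some compact dagger category of inner product spaces.
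\end{itemize}

The theorem of Heunen and Karvonen generalizes a commutative one of Pavlovic~\cite{pavlovic}, and its later versions~\cite{hk16,karvonen} retain unitarity. The example given in support of that hypothesis~\cite[Example~4.10]{hk15} concerns preservation of comultiplications; its monad is itself of the form $-\otimes B$, so it does not conflict with our results. The closest other work is on unitarizing monoids. Carpi, Gaudio, Giorgetti and Hillier~\cite{cggh} treat connected Frobenius algebras in C*-tensor categories with simple unit, and the idea of finding the new inner product by a Perron--Frobenius argument is theirs. Giorgetti, Yuan and Zhao~\cite{gyz} extend this to separable algebras in rigid semisimple C*-tensor categories. For unitary fusion categories our equivalence can also be extracted from these two papers. In general it differs in two ways: we are given no Frobenius or separable structure on the monoid, only on its monad, and the algebras of endomorphisms may be infinite-dimensional.

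\section{C*-tensor categories}\label{sec:categories}

A \emph{dagger} on a category is a contravariant involution $f\mapsto f^\dag$ that fixes objects, and a \emph{dagger functor} is a functor commuting with it. In a \emph{monoidal dagger category}, $\otimes$ is a dagger functor and the coherence isomorphisms are unitary. We suppress those isomorphisms, write $1$ for identities, and from now on denote composition by juxtaposition.

\begin{definition}
A \emph{C*-tensor category} is a monoidal dagger category with finite dagger biproducts whose homsets are Banach spaces, all real or all complex, such that composition and $\otimes$ are bilinear, the dagger is conjugate-linear, $\|f^\dag f\|=\|f\|^2$, and each $\End(X)$ is a C*-algebra. Here a real C*-algebra means a closed self-adjoint algebra of operators on a real Hilbert space.
\end{definition}

Nothing is assumed about duals, subobjects, or the size of $\End(I)$. We will freely use the following standard facts~\cite{glr}, whose real versions follow by complexifying. Morphisms $f^\dag f$ are positive, the operation $x\mapsto fxf^\dag$ preserves order, and tensor products of positive morphisms are positive. Linear dagger functors do not increase norms. Commuting self-adjoint endomorphisms have a joint continuous functional calculus.

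\begin{example}
The category $\cat{Hilb}$ of Hilbert spaces and bounded maps is a C*-tensor category. So are the categories of Hilbert spaces graded by a group, of unitary representations of a group, and the finite-dimensional versions of all these. Hilbert modules over a commutative unital C*-algebra, with adjointable maps, give examples where $\End(I)$ may be infinite-dimensional.
\end{example}

\begin{definition}
A \emph{dual} of $X$ is an object $X^*$ with morphisms $i\colon I\to X\otimes X^*$ and $e\colon X^*\otimes X\to I$ such that $(1\otimes e)(i\otimes 1)=1$ and $(e\otimes 1)(1\otimes i)=1$. A monoidal dagger category is \emph{rigid} when all its objects have duals.
\end{definition}

Taking daggers shows that left and right duals agree. Compact dagger categories are rigid, whereas $\cat{Hilb}$ is not.

\section{Frobenius monoids}\label{sec:monoids}

This section explains how to recognize a Frobenius monoid that has been given the wrong inner product.

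\begin{definition}
A monoid $(B,m,u)$ in a monoidal dagger category is a \emph{Frobenius monoid} when
\[
  (1\otimes m)(m^\dag\otimes 1)=m^\dag m=(m\otimes 1)(1\otimes m^\dag).
\]
It is \emph{special} when $mm^\dag=1$.
\end{definition}

The two equations of the Frobenius law are each other's dagger, so either one suffices. A Frobenius monoid is its own dual via $m^\dag u$ and $u^\dag m$. Isomorphisms of monoids are never required to be unitary.

Fix a monoid $(B,m,u)$ in a C*-tensor category. Define \emph{convolution} on $\End(B)$, and the algebra of right module maps, by
\[
  x*y=m(x\otimes y)m^\dag,\qquad A=\{a\in\End(B)\mid am=m(a\otimes 1)\}.
\]
Convolution is associative and preserves positivity. Every $a\in A$ equals $m(au\otimes 1)$, and so is determined by $au$. Choosing $\gamma>0$ with $\gamma uu^\dag\leq 1$, we get
\begin{equation}\label{eq:pp}
  x*1\geq\gamma\,(x*uu^\dag)=\gamma x\qquad\text{for }x\geq0.
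\end{equation}

\begin{definition}
An \emph{average} for $B$ is a linear map $E\colon\End(B)\to A$ that satisfies $E(x^\dag)=E(x)^\dag$ and $E(ax)=aE(x)$ for $a\in A$, and for which there are constants $0<c<C$ with
\begin{equation}\label{eq:average}
  cE(x)\leq x*1\leq CE(x)\qquad\text{for }x\geq0.
\end{equation}
\end{definition}

Suppose for the next three lemmas that $B$ has an average $E$. Then $E$ is positive, and $E(1)$ is invertible by~\eqref{eq:pp}. Its inverse is again a module map. For $a\in A$ we have $E(a)=aE(1)$, and hence $a^\dag=E(1)^{-1}E(a^\dag)\in A$. So $A$ is a C*-subalgebra of $\End(B)$, and both $E$ and $x\mapsto x*1$ are $A$-bimodule maps. Write $Z$ for the centre of $A$, and $k_n=1*\cdots*1$ for the convolution of $n\geq1$ identities. The first step is to find the growth rate of $k_n$.

\begin{lemma}\label{lem:limit}
There is a positive invertible $z\in Z$, commuting with every $k_n$, such that $z^{-n}k_n$ converges in norm to a positive invertible $k\in\End(B)$. Moreover, there is a constant $M$ with $M^{-1}z^n\leq k_n\leq Mz^n$ for all $n$.
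\end{lemma}
\begin{proof}
This is a contraction argument, carried out in the Appendix.
\end{proof}

So far $z$ is only a map of right modules. To move it through a convolution we need it to be a map of left modules too. This rests on the following symmetry.

\begin{lemma}\label{lem:symmetry}
If $p,q\in A$ are self-adjoint and $m(p\otimes q)=0$, then $m(q\otimes p)=0$.
\end{lemma}
\begin{proof}
For $a\in A$, consider the right multiplication $R_a=m(1\otimes au)\in\End(B)$. It commutes with $A$, and the monoid laws give
\[
  R_au=au,\qquad R_am=m(1\otimes R_a),\qquad m(1\otimes a)=m(R_a\otimes 1).
\]
The hypothesis implies $R_qp=m(p\otimes q)(1\otimes u)=0$. Put $w=m(q\otimes p)$ and $x=qR_p$. Then $w=m(x\otimes 1)$, so $ww^\dag=(xx^\dag)*1$. Also $R_qw=m(q\otimes R_qp)=0$.

Now let $e=E(xx^\dag)=qE(R_pR_p^\dag)q\in A$. By~\eqref{eq:average} we have $0\leq ce\leq ww^\dag$, so $R_qeR_q^\dag=0$, and therefore $R_qe=0$. It follows that
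\[
  equ=eR_qu=R_qeu=0.
\]
As $eq\in A$, this forces $eq=0$. Hence $e^2=eqE(R_pR_p^\dag)q=0$, and so $e=0$. Finally $ww^\dag\leq Ce=0$.
\end{proof}

\begin{lemma}\label{lem:central}
The morphism $z$ of Lemma~\ref{lem:limit} satisfies $m(1\otimes z)=zm$.
\end{lemma}
\begin{proof}
Let $0<\alpha<\beta$, and let $f,g\colon\mathbb{R}\to[0,1]$ be continuous, with $f$ vanishing above $\alpha$ and $g$ vanishing below $\beta$. Put $p=f(z)$ and $q=g(z)$. Then $\beta^nq^2\leq z^n\leq Mk_n$. So $w=m(p\otimes q)$ satisfies
\[
  ww^\dag=p(1*q^2)p\leq M\beta^{-n}\,pk_{n+1}p\leq M^2\beta^{-n}\,pz^{n+1}p\leq M^2\beta^{-n}\alpha^{n+1}
\]
for every $n$. Thus $m(p\otimes q)=0$, and Lemma~\ref{lem:symmetry} gives $m(q\otimes p)=0$ as well.

Write $\sigma$ for the spectrum of $z$. The continuous functions $F\colon\sigma\times\sigma\to\mathbb{R}$ with $m\,F(z\otimes1,1\otimes z)=0$ form a closed ideal. By the previous paragraph, for each point off the diagonal this ideal contains a function not vanishing there. Hence it contains every function that vanishes on the diagonal. Taking $F(s,t)=s-t$ gives $m(1\otimes z)=m(z\otimes 1)=zm$.
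\end{proof}

\begin{theorem}\label{thm:monoid}
A monoid in a C*-tensor category that has an average is isomorphic to a special Frobenius monoid.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:central},
\[
  (z^{-n}k_n)*(z^{-n}k_n)=z^{-2n}(k_n*k_n)=z^{-2n}k_{2n}.
\]
In the limit, $k*k=k$. Let $t=k^{1/2}$, and define $m'=t^{-1}m(t\otimes t)$ and $u'=t^{-1}u$. Then $t$ is an isomorphism of monoids $(B,m',u')\to(B,m,u)$, and
\[
  m'm'^\dag=t^{-1}(k*k)t^{-1}=1.
\]
Special monoids in C*-tensor categories satisfy the Frobenius law; this result of Longo and Roberts is recalled as Lemma~\ref{lem:special} in the Appendix.
\end{proof}

\section{Frobenius monads}\label{sec:monads}

We now turn to monads, keeping the terminology of~\cite{hk15}.

\begin{definition}
A \emph{Frobenius monad} is a monad whose functor is a dagger functor and which satisfies~\eqref{eq:frobmonad}. A \emph{strength} is a natural transformation $\st_{X,Y}\colon X\otimes T(Y)\to T(X\otimes Y)$ with
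\begin{align*}
  \st_{I,Y}&=1, & \st_{X\otimes X',Y}&=\st_{X,X'\otimes Y}(1\otimes\st_{X',Y}),\\
  \st(1\otimes\eta)&=\eta, & \st(1\otimes\mu)&=\mu\,T(\st)\st.
\end{align*}
A Frobenius monad equipped with any strength is called \emph{rather strong}. Morphisms between such monads are monad morphisms that commute with the strengths.
\end{definition}

We use two known facts. First, every adjunction between dagger functors induces a Frobenius monad~\cite{hk16}. Second, $B\mapsto-\otimes B$ is a left adjoint from monoids to strong monads, with right adjoint $T\mapsto T(I)$ and invertible unit~\cite{wolff},~\cite[Proposition~4.5]{hk15}. It is therefore full and faithful, and it sends Frobenius monoids to Frobenius monads. Writing $B=T(I)$, the counit is the morphism of strong monads
\[
  \varphi_X=\st_{X,I}\colon X\otimes B\to T(X),
\]
and $B$ has multiplication $m=\mu_I\varphi_B$ and unit $u=\eta_I$. In particular,
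\begin{equation}\label{eq:counit}
  \varphi_X(1\otimes m)=\mu_XT(\varphi_X)\varphi_{X\otimes B},\qquad
  \varphi_{X\otimes Y}=\st_{X,Y}(1\otimes\varphi_Y).
\end{equation}
The second equation shows that $\st$ is invertible if and only if $\varphi$ is.

As far as the Frobenius law of $B$ is concerned, only the component $\varphi_B$ matters. This can already be seen without any analysis.

\begin{proposition}
If $T$ is a rather strong Frobenius monad on any monoidal dagger category and $\varphi_B$ is unitary, then $B=T(I)$ is a Frobenius monoid.
\end{proposition}
\begin{proof}
Here $\mu_I^\dag=\varphi_Bm^\dag$. So~\eqref{eq:counit}, naturality and~\eqref{eq:frobmonad} give
\[
  \varphi_B(1\otimes m)(m^\dag\otimes1)=\mu_BT(\varphi_Bm^\dag)\varphi_B=\mu_I^\dag\mu_I\varphi_B=\varphi_Bm^\dag m.
\]
Now cancel $\varphi_B$.
\end{proof}

When $\varphi_B$ is merely invertible, this conclusion fails.

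\begin{example}\label{ex:cube}
Let $K$ be a subfield of $\mathbb{R}$, and consider the compact dagger category of $\mathbb{Z}/3$-graded finite-dimensional inner product spaces over $K$. Forgetting the grading is a dagger functor, with right adjoint $V\mapsto(V,V,V)$. The induced Frobenius monad has $T(H)_g=H_0\oplus H_1\oplus H_2$ for $g=0,1,2$.

Let $B=K[x]/(x^3-2)$, with $x$ in degree $1$. Send $v\in H_h\subseteq T(H)_g$ to $v\otimes x^{g-h}$. Because $x^{g-h}x^{l-g}=x^{l-h}$, this is an isomorphism of monads from $T$ to $-\otimes B$. It equips $T$ with an invertible strength, and identifies $T(I)$ with $B$ in such a way that $1,x,x^2$ are orthonormal.

For a general inner product $\|x^j\|^2=b_j$, the map $mm^\dag$ multiplies $1,x,x^2$ by
\[
  \frac1{b_0}+\frac{8b_0}{b_1b_2},\qquad \frac2{b_0}+\frac{4b_1}{b_2^2},\qquad \frac2{b_0}+\frac{b_2}{b_1^2},
\]
respectively. In a Frobenius monoid $mm^\dag$ is a module map, which here means a scalar. That forces $(b_2/b_1)^3=4$. So $T(I)$ is not a Frobenius monoid, and for $K=\mathbb{Q}$ it is not even isomorphic to one. For $K=\mathbb{R}$, the weights $b_j=3\cdot4^{j/3}$ make it a special Frobenius monoid.
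\end{example}

For the rest of this section, $T$ is a rather strong Frobenius monad on a C*-tensor category, and $B=T(I)$.

\begin{lemma}\label{lem:linear}
The functor $T$ is linear, and $f\mapsto T(f)\mu_X^\dag\eta_X$ is a natural isomorphism of Banach spaces $\Hom(T(X),Y)\to\Hom(X,T(Y))$.
\end{lemma}
\begin{proof}
By~\eqref{eq:frobmonad}, $T$ is adjoint to itself with unit $\mu^\dag\eta$ and counit $\eta^\dag\mu$. Hence it preserves biproducts, and is additive. Naturality of $\st_{I,X}=1$ in its first variable gives $T(\lambda 1_X)=\lambda1_{T(X)}$ for each number $\lambda$. So $T$ is linear, and therefore contractive. The displayed map and its inverse $g\mapsto\eta_Y^\dag\mu_YT(g)$ are thus linear and bounded.
\end{proof}

\begin{lemma}\label{lem:average}
If $\varphi_B$ is split epic, then $E(x)=\mu_IT(x)\mu_I^\dag$ is an average for $B$.
\end{lemma}
\begin{proof}
Abbreviate $\mu=\mu_I$ and $\varphi=\varphi_B$. Clearly $E$ is linear and preserves daggers. By~\eqref{eq:frobmonad}, naturality and associativity,
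\[
  E(x)\mu=\mu T(x)\mu_BT(\mu^\dag)=\mu\mu_BT^2(x)T(\mu^\dag)=\mu T(E(x)).
\]
Precomposing with $\varphi$ shows that $E(x)\in A$. If $a\in A$, then $a\mu\varphi=m(a\otimes1)=\mu T(a)\varphi$. Since $\varphi$ is epic, $a\mu=\mu T(a)$, and so $E(ax)=aE(x)$.

Because $\varphi$ is split epic, $r=\varphi\varphi^\dag$ is invertible, say $c\leq r\leq C$ with $0<c<C$. For $x=yy^\dag$, naturality of $\varphi$ gives
\[
  x*1=\mu\varphi(y\otimes1)(y^\dag\otimes1)\varphi^\dag\mu^\dag=\mu T(y)\,r\,T(y)^\dag\mu^\dag,
\]
which lies between $cE(x)$ and $CE(x)$.
\end{proof}

\begin{theorem}\label{thm:value}
For a rather strong Frobenius monad $T$ on a C*-tensor category, the following are equivalent:
\begin{enumerate}[(a)]
  \item the monoid $T(I)$ is isomorphic to a special Frobenius monoid;
  \item the monoid $T(I)$ is isomorphic to a Frobenius monoid;
  \item the object $T(I)$ has a dual;
  \item $\st_{T(I),I}$ is invertible;
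  \item $\st_{T(I),I}$ is split epic.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are immediate. Any strength is invertible at an object with a dual, by Lemma~\ref{lem:duals} in the Appendix, giving (c)$\Rightarrow$(d). Lemma~\ref{lem:average} and Theorem~\ref{thm:monoid} give (e)$\Rightarrow$(a).
\end{proof}

\begin{theorem}\label{thm:main}
In any C*-tensor category, $B\mapsto-\otimes B$ is an equivalence from Frobenius monoids to Frobenius monads with an invertible strength. So is its restriction to special Frobenius monoids.
\end{theorem}
\begin{proof}
The functor is full and faithful. If $T$ has an invertible strength, then $\varphi$ is an isomorphism of strong monads from $-\otimes T(I)$ to $T$. By Theorem~\ref{thm:value}, $T(I)$ is isomorphic to a special Frobenius monoid.
\end{proof}

\section{Duals}\label{sec:duals}

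Invertibility of the strength is necessary in Theorem~\ref{thm:main}, but often it does not have to be assumed. Say that a monoidal dagger category has \emph{internal effects} when every rather strong Frobenius monad on it is isomorphic, as a strong monad, to $-\otimes B$ for some Frobenius monoid $B$. This is the characterization of Heunen and Karvonen with no hypothesis on the strength.

\begin{corollary}\label{cor:rigid}
Every rigid C*-tensor category has internal effects.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:duals}.
\end{proof}

Infinite-dimensional systems can be included if they are approximated by objects with duals.

\begin{definition}
A C*-tensor category has \emph{enough duals} when for every nonzero $f\colon X\to Y$ there is $g\colon D\to X$ such that $D$ has a dual and $fg\neq0$.
\end{definition}

\begin{theorem}\label{thm:enough}
A C*-tensor category with enough duals and finite-dimensional $\End(I)$ has internal effects.
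\end{theorem}
\begin{proof}
Let $T$ be a rather strong Frobenius monad, and $B=T(I)$. The letter $D$ will denote objects with duals, so that $\varphi_D$ is invertible by Lemma~\ref{lem:duals}.

First we show that $B$ is isomorphic to a Frobenius monoid. By Lemma~\ref{lem:linear}, $\End(B)\cong\Hom(I,T(B))$ as Banach spaces. The latter has an equivalent Hilbert norm $\tau(f^\dag f)^{1/2}$, where $\tau$ is a faithful state on $\End(I)$. So $\End(B)$ is a reflexive C*-algebra, and hence finite-dimensional. The endomorphisms of $B$ that factor through some $D$ form a two-sided ideal, which therefore has a unit $e$. For each $g\colon D\to B$ we have $(1-e)gg^\dag=0$, so $(1-e)g=0$. As there are enough duals, $e=1$. Thus $B$ is a retract of some $D$, and $\varphi_B$ is invertible, being a retract of $\varphi_D$. Theorem~\ref{thm:value} now provides a Frobenius monoid $(Q,m,u)$ isomorphic to $B$. Write $\psi_X\colon X\otimes Q\to T(X)$ for the morphism of strong monads corresponding to $\varphi$. It remains to invert $\psi_X$.

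Next, $\psi_X$ is epic. Indeed, suppose $y\psi_X=0$. For each $g\colon D\to X$ we get $yT(g)\psi_D=y\psi_X(g\otimes1)=0$, so $yT(g)=0$. Hence the transpose of $y$ under Lemma~\ref{lem:linear} annihilates every such $g$, and $y=0$.

Finally we bound $\psi_X$ from below. For $f\colon W\to Y\otimes Q$, define
\[
  \hat f=(1_Y\otimes m)(f\otimes1_Q),\qquad f^\sharp=\mu_YT(\psi_Yf).
\]
Since $\psi$ is a monad morphism, $\psi_Y\hat f=f^\sharp\psi_W$. Let $v=1_X\otimes m^\dag u\colon X\to(X\otimes Q)\otimes Q$. The Frobenius law gives $\hat v=1_X\otimes m^\dag$. So for $f\colon D\to X\otimes Q$ we have $\hat f^\dag=(f^\dag\otimes1)\hat v$, and
\[
  \psi_D\hat f^\dag\hat f=T(f^\dag)\psi_{X\otimes Q}\hat v\hat f=T(f^\dag)v^\sharp f^\sharp\psi_D.
\]
Thus the positive morphism $\hat f^\dag\hat f$ is similar to $T(f^\dag)v^\sharp f^\sharp$. Comparing spectral radii,
\[
  \|\hat f\|^2\leq\|f\|\,\|v^\sharp\|\,\|\mu_X\|\,\|\psi_Xf\|.
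\]
As $f=\hat f(1\otimes u)$, there is a constant $N>0$, independent of $D$ and $f$, such that $\|f\|\leq N\|\psi_Xf\|$.

Suppose that $h=\psi_X^\dag\psi_X$ is not invertible. Choose a continuous real function $\chi$ with $\chi(0)=1$ that vanishes above $(2N)^{-2}$. Then $\chi(h)\neq0$, so $f=\chi(h)g$ is nonzero for some $g\colon D\to X\otimes Q$. But $\|\psi_Xf\|^2=\|f^\dag hf\|\leq(2N)^{-2}\|f\|^2$, a contradiction. So $\psi_X$ is split monic as well as epic, and hence invertible.
\end{proof}

\begin{example}
Theorem~\ref{thm:enough} applies to $\cat{Hilb}$, and to Hilbert spaces graded by any group. By the Peter--Weyl theorem, it also applies to continuous unitary representations of a compact group on Hilbert spaces of any dimension.
\end{example}

Following~\cite{hk15}, call a monoidal dagger category \emph{closed} when each functor $-\otimes V$ has a right adjoint $V\multimap-$ that is a dagger functor. In this higher-order setting, Corollary~\ref{cor:rigid} is best possible.

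\begin{theorem}\label{thm:closed}
A closed C*-tensor category has internal effects if and only if it is rigid.
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor:rigid}. For the other, fix an object $X$, and put $V=X\oplus I$. The \emph{state monad} $V\multimap(-\otimes V)$ comes from an adjunction between dagger functors, so it is a Frobenius monad. For its usual strength, $\varphi_W=\theta_{W,V,V}$, where
\[
  \theta_{W,U,Y}\colon W\otimes(U\multimap Y)\to U\multimap(W\otimes Y)
\]
is the transpose of $1_W\otimes\mathrm{ev}$. If effects are internal, $\theta_{W,V,V}$ is invertible. By naturality in $U$ and $Y$, so is its retract $\theta_{W,X,I}$.

Put $X^*=X\multimap I$, with evaluation $e\colon X^*\otimes X\to I$. We have shown that $f\mapsto(1\otimes e)(f\otimes1)$ is a bijection $\Hom(Y,W\otimes X^*)\to\Hom(Y\otimes X,W)$ for all $Y$ and $W$. The preimage $i\colon I\to X\otimes X^*$ of $1_X$ satisfies the first equation for a dual. It satisfies the second because $(e\otimes1)(1\otimes i)$ and $1_{X^*}$ both have image $e$.
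\end{proof}

\begin{example}
Finite-dimensional Hilbert spaces graded by the multiplicative monoid $\{1,0\}$ form a closed symmetric C*-tensor category with simple unit, where $(V\multimap H)_s=\bigoplus_t\Hom(V_t,H_{st})$. Take $V=\mathbb{C}$ in degree $0$. Its state monad has $T(H)_s=H_1\oplus H_0$ for both $s$. In degree $1$, the space $T(I)\otimes T(I)$ has dimension $1$, while $T(T(I))$ has dimension $2$. So all the conditions of Theorem~\ref{thm:value} can fail.
\end{example}

\section{Scalars}\label{sec:scalars}

Example~\ref{ex:cube} shows that a compact dagger category need not have internal effects, because a cube root may be missing. This section identifies precisely which scalars are needed.

Let $K$ be an ordered field and $G$ a finite group. Write $\cat{Rep}_K(G)$ for the category of finite-dimensional representations of $G$ over $K$ with an invariant positive definite inner product, and equivariant linear maps. Taking adjoints makes it a compact dagger category, so all strengths on it are invertible. We use basic facts about real closed fields from~\cite{bcr}, including Tarski's theorem that they satisfy the same first-order sentences as $\mathbb{R}$.

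\begin{theorem}\label{thm:scalars}
An ordered field $K$ is real closed if and only if $\cat{Rep}_K(G)$ has internal effects for every finite group $G$.
\end{theorem}
\begin{proof}
Let $K$ be real closed, and let $T$ be a rather strong Frobenius monad on $\cat{Rep}_K(G)$. It is $K$-linear by the argument of Lemma~\ref{lem:linear}. The proof of Lemma~\ref{lem:average} uses only that positive endomorphisms have the form $yy^\dag$, and that invertible ones lie between two positive scalars. Both hold over $K$ by the spectral theorem. So $T(I)$ has an average, with constants in $K$. For fixed $G$ and $d$, consider the statement that every $d$-dimensional monoid in $\cat{Rep}_K(G)$ with an average is isomorphic to a Frobenius monoid. In an orthonormal basis, all the data involved are matrices of fixed sizes, so this is a first-order sentence about $K$. It holds for $\mathbb{R}$ by Theorem~\ref{thm:monoid}, and hence for $K$. Therefore $T\cong-\otimes T(I)$ is of the required form.

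Conversely, suppose that $K$ differs from its real closure $R$. The only $K$-automorphism of $R$ is the identity, so $R/K$ is not Galois. Hence there is $\alpha\in R$ whose minimal polynomial over $K$ does not split in $R$. Let $L\subseteq R(\sqrt{-1})$ be its splitting field, with Galois group $G$. Any invariant inner product makes $L$ a commutative monoid in $\cat{Rep}_K(G)$.

By Galois descent, taking invariants is an equivalence from $L$-modules in $\cat{Rep}_K(G)$ to finite-dimensional $K$-vector spaces, with inverse $V\mapsto V\otimes L$. So $H\mapsto(H\otimes L)^G$ is left adjoint to $V\mapsto V\otimes L$, and the induced monad $T$ is isomorphic to $-\otimes L$. Regard these as functors between $\cat{Rep}_K(G)$ and inner product spaces, giving $(H\otimes L)^G$ the restricted inner product. Both are dagger functors, as $f\otimes1$ and $f^\dag\otimes1$ preserve invariants. Thus $T$ is a Frobenius monad, and it inherits a strength from $-\otimes L$.

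If effects were internal, some positive definite inner product would make $L$ a Frobenius monoid. Multiplication by $a\in L$ is $m(a\otimes1)$. Its adjoint $(a^\dag\otimes1)m^\dag$ is a module map by the Frobenius law, and hence is multiplication by some $a^*\in L$. The map $a\mapsto a^*$ is a $K$-automorphism of $L$ of order at most $2$. Let $F$ be its fixed field. Elements of $F$ act as self-adjoint operators, so their minimal polynomials split in $R$. Therefore
\[
  F\subseteq L\cap R\subsetneq L,\qquad[L:F]\leq2,
\]
which forces $F=L\cap R$. But then $\alpha\in F$, contradicting the choice of $\alpha$.
\end{proof}

\section{Conclusion}

In C*-tensor categories, a Frobenius monad is a writer monad of a Frobenius monoid exactly when its strength is invertible. No compatibility between the strength and the dagger has to be imposed, since it can be restored by changing the inner product on $T(I)$. Theorems~\ref{thm:closed} and~\ref{thm:scalars} describe the two obstacles to a statement without any hypotheses: missing duals and missing scalars.

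For C*-tensor categories that are neither rigid nor closed, Theorem~\ref{thm:enough} is only a sufficient condition for internal effects, and we do not have a characterization. It would also be useful to classify Frobenius monads with an invertible strength up to unitary isomorphism.

\appendix
\section{Proofs}

We first prove the convergence used in Section~\ref{sec:monoids}. The argument adapts Birkhoff's projective contraction method~\cite{birkhoff}, with bounds in $Z$ in place of numerical bounds.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Write $A'$ for the commutant of $A$ in $\End(B)$. As $E$ and $x\mapsto x*1$ are $A$-bimodule maps, the second preserves $A'$, and the first maps $A'$ into $A\cap A'=Z$. In particular $k_n\in A'$. By~\eqref{eq:pp} and~\eqref{eq:average}, each $k_n$ and each $E(k_n)$ is positive and invertible. Elements of $Z$ commute with $A'$, so multiplication by a positive element of $Z$ preserves order in $A'$.

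Let $\kappa=c/C\in(0,1)$. We construct self-adjoint $a_n,b_n\in Z$ such that
\begin{equation}\label{eq:squeeze}
  a_nk_n\leq k_{n+1}\leq b_nk_n.
\end{equation}
Start with $a_1=\gamma$ and $b_1=\gamma+\|k_2\|$. Given~\eqref{eq:squeeze}, the elements $x=k_{n+1}-a_nk_n$ and $y=b_nk_n-k_{n+1}$ of $A'$ are positive. Define
\[
  a_{n+1}=a_n+\kappa E(x)E(k_n)^{-1},\qquad b_{n+1}=b_n-\kappa E(y)E(k_n)^{-1}.
\]
Using both halves of~\eqref{eq:average},
\[
  k_{n+2}-a_nk_{n+1}=x*1\geq cE(x)\geq\kappa E(x)E(k_n)^{-1}k_{n+1}.
\]
So $a_{n+1}k_{n+1}\leq k_{n+2}$. The same computation with $y$ gives $k_{n+2}\leq b_{n+1}k_{n+1}$.

The sequence $a_n$ increases and the sequence $b_n$ decreases. Since $E(x)+E(y)=(b_n-a_n)E(k_n)$, we have
\[
  b_{n+1}-a_{n+1}=(1-\kappa)(b_n-a_n).
\]
Hence both sequences converge in norm to some $z\in Z$ with $\gamma\leq a_n\leq z\leq b_n$. Put $\varepsilon_n=(1-\kappa)^{n-1}\|k_2\|/\gamma$. Then $b_n=a_n+\gamma\varepsilon_n\leq(1+\varepsilon_n)a_n$. By~\eqref{eq:squeeze}, the positive elements $y_n=z^{-n}k_n$ satisfy
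\[
  (1+\varepsilon_n)^{-1}y_n\leq y_{n+1}\leq(1+\varepsilon_n)y_n.
\]
Now $y_1=z^{-1}$ is invertible, and $\sum_n\varepsilon_n<\infty$. So there is a constant $M$ with $M^{-1}\leq y_n\leq M$ for all $n$, and $\|y_{n+1}-y_n\|\leq M\varepsilon_n$. Therefore $y_n$ converges to some $k$ with $M^{-1}\leq k\leq M$.
\end{proof}

The remaining two lemmas are known. We include their proofs to confirm that they hold in the generality used above. The first is due to Longo and Roberts~\cite{lr}; see also~\cite[Lemma~3.7]{bklr}.

\begin{lemma}\label{lem:special}
A monoid in a C*-tensor category with $mm^\dag=1$ is a Frobenius monoid.
\end{lemma}
\begin{proof}
Define $\Phi(S)=(m\otimes1)(1\otimes S)(m^\dag\otimes1)$ for $S\in\End(B\otimes B)$. Associativity and $mm^\dag=1$ give $\Phi^2=\Phi$. As in~\eqref{eq:pp}, $\Phi(S)\geq\gamma S$ for $S\geq0$.

Let $P=m^\dag m$, which is a projection, and let $Y=(1\otimes m)(m^\dag\otimes1)$. Associativity gives $mY=m$, so $PY=P$. Moreover $Y^\dag Y=\Phi(P)$. Hence the positive morphism $S=(Y-P)^\dag(Y-P)$ equals $\Phi(P)-P$. Therefore $\gamma S\leq\Phi(S)=0$, and $Y=P$.
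\end{proof}

The second is a standard fact about module functors; see for example~\cite{dsps}.

\begin{lemma}\label{lem:duals}
For a strong monad on any monoidal category, $\st_{X,Y}$ is invertible whenever $X$ has a dual.
\end{lemma}
\begin{proof}
Define $j\colon T(X\otimes Y)\to X\otimes T(Y)$ by
\[
  j=\big(1_X\otimes T(e\otimes1_Y)\big)\big(1_X\otimes\st_{X^*,X\otimes Y}\big)\big(i\otimes1_{T(X\otimes Y)}\big).
\]
Naturality and the first two axioms for a strength give
\begin{align*}
  j\st_{X,Y}&=(1_X\otimes e\otimes1_{T(Y)})(i\otimes1_X\otimes1_{T(Y)}),\\
  \st_{X,Y}j&=T\big((1_X\otimes e\otimes1_Y)(i\otimes1_X\otimes1_Y)\big).
\end{align*}
Both are identities, by the first equation for a dual.
\end{proof}

\end{document}
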